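\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amssymb,mathtools,fullpage,enumitem,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cPic}{\mathcal{P}ic}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SBr}{SBr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}

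\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\title{Twisted Arinkin transforms via universal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Hartlieb and Shah on twisted Arinkin transforms. They concern twists of dual abelian fibrations, twisted compactified Jacobians on K3 surfaces, and moduli spaces on Kuznetsov components. One of the two Brauer classes in the duality comes from the functoriality of the Leray spectral sequence. The other is the class of a moduli stack, and the kernel is the universal sheaf, so no cocycle condition has to be verified. The application to cubic fourfolds is then obtained without Markman--Mukai lattices or the derived Torelli theorem.
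\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mukai's equivalence \cite{mukai} turns translations on an abelian variety into tensor products with line bundles on its dual. Over a base, regluing by translations produces a torsor, while regluing by line bundles produces a Brauer class. One therefore expects a duality that exchanges the two kinds of twist. Donagi and Pantev \cite{dp} developed this picture for genus one fibrations. Hartlieb and Shah \cite{hs} established it in any dimension, with singular fibers allowed, in the following form. The terminology is recalled in Section~\ref{sec:background}. The basic example is a pair of dual abelian schemes with the Poincar\'e bundle.

\begin{theorem}[{\cite[Thm.\ 1.1 and 3.1]{hs}, see Thm.\ \ref{thm:main}}]\label{thm:A}
Let $X \to B$ and $Y \to B$ be good abelian fibrations with an Arinkin sheaf. If $s \in H^1(B,\cX)$ is $n$-torsion and $t \in H^1(B,\cY)$ is $n$-divisible, then the twists $X_s$ and $Y_t$ carry Brauer classes $\alpha$ and $\beta$ such that
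\[
D^b(X_s,\alpha^{-1}\gamma) \simeq D^b(Y_t,\beta\gamma) \quad\text{for every } \gamma \in \Br(B).
\]
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem and of its two main applications. The proof in \cite{hs} refines an argument of Bottini \cite[Thm.\ 3.3]{bottini} for the case where only one side is reglued; see also \cite{adm,yu}. It writes down gluing data for both gerbes, with correction terms depending on a trivialization of $ns$ and an $n$-th root of $t$, and then checks their coherence on fourfold overlaps. We replace this by two observations.
\begin{enumerate}
\item The obstruction to the existence of $\beta$ lies in $H^3(B,\Gm)$, and it is unchanged by pullback along multiplication by $n$. This pullback replaces $s$ by $ns=0$.
\item Once $\beta$ is given, the fibers of the Arinkin sheaf become simple $\beta$-twisted sheaves on $Y_t$. Their moduli stack is a $\Gm$-gerbe over $X_s$. Its class is $\alpha$ and its universal sheaf is the kernel.
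\end{enumerate}
Both steps use the theorem of the square only as a statement about isomorphism classes. In particular, the normalization and compatibility axioms that \cite{hs} imposes on an Arinkin sheaf are not needed.

Now let $(S,L)$ be a polarized K3 surface such that every curve in $|L|$ is integral. Huybrechts and Mattei \cite{hm} attach to each special Brauer class $\alpha \in \SBr(S,L)$ a twist $\overline{\Pic}{}^0_\alpha \to |L|$ of the relative compactified Jacobian. Here the obstruction group vanishes, and the second observation alone gives the following.

\begin{theorem}[{\cite[Thm.\ 1.4]{hs}, see Thm.\ \ref{thm:jac}}]\label{thm:B}
There are canonical homomorphisms $o_\alpha \colon \SBr(S,L) \to \Br(\overline{\Pic}{}^0_\alpha)$ such that
\[
D^b(\overline{\Pic}{}^0_\alpha, o_\alpha(\beta)^{-1}) \simeq D^b(\overline{\Pic}{}^0_\beta, o_\beta(\alpha)) \quad\text{for all } \alpha,\beta \in \SBr(S,L).
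\]
\end{theorem}

The last theorem extends a result of Bottini and Huybrechts \cite{bh} on Fano varieties of lines, in the direction predicted by Zhang \cite{zhang}. We write $\cA_Y$ for the Kuznetsov component of a smooth cubic fourfold $Y$, and $\cA_Y^{[n]}$ for its $n$-th symmetric power. A vector in a lattice has \emph{divisibility one} if it pairs to $1$ with some other vector. Such vectors are called indivisible in \cite{hs}.

\begin{theorem}[{\cite[Thm.\ 1.8]{hs}, see Thm.\ \ref{thm:ku}}]\label{thm:C}
Let $M=M_\sigma(\cA_Y,v)$, where $v$ is primitive with $v^2=2n-2$ and $\sigma \in \Stab^\dagger(\cA_Y)$ is $v$-generic. Suppose that $M$ has Picard rank two and has a rational Lagrangian fibration whose isotropic class has divisibility one in $H^2(M,\bbZ)$. Then, for some $\theta \in \Br(M)$,
\[
D^b(M,\theta^n) \simeq \cA_Y^{[n]}.
\]
\end{theorem}

We use the same chain of equivalences as \cite{bh,hs}, which passes through a twisted compactified Jacobian and a Hilbert scheme. The main difference is the source of the K3 surface. In \cite{hs} it comes from the classification of Lagrangian fibrations, and its twisted derived category must then be identified with $\cA_Y$. This takes a deformation argument for Markman--Mukai lattices and the twisted derived Torelli theorem. We define the surface as the moduli space of objects of $\cA_Y$ whose Mukai vector is the isotropic class, so the identification is given by the universal family. The comparison of Brauer classes in \cite[Sec.\ 5 and 6]{hs} is replaced by one computation of a norm.

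\begin{remark}
The ingredients have precedents. The obstruction in $H^3(B,\Gm)$, and its vanishing for a torsion class paired with a divisible one, are due to Donagi and Pantev for genus one fibrations \cite[Sec.\ 2.3]{dp}. Obtaining a Brauer class and a kernel from a moduli problem is C\u{a}ld\u{a}raru's method \cite{caldararu}; for smooth fibrations, compare the duality of group stacks in Arinkin's appendix to \cite{dp}. The principle that a twist can be transported across a relative equivalence was developed in the analytic setting by Ben-Bassat \cite{benbassat}, and Proposition~\ref{prop:dual} should be seen as an instance of it. The use of the isotropic class to pass to sheaves of rank zero is taken from Bayer and Macr\`i's construction of Lagrangian fibrations \cite{bm}. Our contribution is the shorter route through these ideas.
\end{remark}

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:first} and~\ref{sec:second} carry out the two observations above, and prove Theorem~\ref{thm:A} from standard facts on gerbes and derived categories. Theorem~\ref{thm:B} is proved in Section~\ref{sec:jac} and Theorem~\ref{thm:C} in Section~\ref{sec:ku}. The results quoted for these applications are stated as Theorems~\ref{thm:arinkin}, \ref{thm:msyz} and~\ref{thm:inputs}. They come from sources on which \cite{hs} relies as well. No result of \cite{hs} is used.

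\subsection{Conventions}
We work over $\mathbb C$, with the small \'etale site, and put $\Br(Z)=H^2(Z,\Gm)$. An $\alpha$-twisted sheaf is a sheaf of weight one on a $\Gm$-gerbe of class $\alpha$. The derived category of such sheaves with bounded coherent cohomology is $D^b(Z,\alpha)$. All equivalences are exact and linear. Pullbacks of Brauer classes and line bundles along projections are often omitted from the notation. For sheaves on a space over $B$, we write $F \equiv G$ if $F$ and $G$ are isomorphic \'etale locally on $B$.

\section{Background}\label{sec:background}

\subsection{Abelian fibrations and their twists}
We recall the setting of \cite[Sec.\ 2.1]{hs}, keeping only the axioms that we use.

\begin{definition}
A \emph{good abelian fibration} is a projective morphism $X \to B$ of smooth quasi-projective varieties with connected fibers, whose smooth locus $X^0$ is a commutative group scheme over $B$, and whose group law extends to an action $\mu \colon X^0 \times_B X \to X$.
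\end{definition}

We write $\cX$ for the sheaf of sections of $X^0$, and $\tau_x$ for translation by a local section $x$. A cocycle $\{s_{ij}\}$ on an \'etale cover $\{U_i\}$ of $B$, with class $s \in H^1(B,\cX)$, defines the \emph{twist} $X_s$. This is a smooth algebraic space, proper over $B$, with charts
\[
\varphi_i \colon X_s|_{U_i} \xrightarrow{\sim} X|_{U_i}, \qquad \varphi_j=\tau_{s_{ij}} \circ \varphi_i.
\]
The copies of $X^0$ glue to an open subspace $X^0_s \subset X_s$. For a second fibration $Y \to B$ and $t \in H^1(B,\cY)$, we denote the charts of $Y_t$ by $\psi_i$. The projections from $X_s \times_B Y_t$ to its two factors are $p$ and $q$.

\begin{definition}
An \emph{Arinkin sheaf} is a coherent sheaf $\cP$ on $X \times_B Y$ with the following properties.
\begin{enumerate}
\item For local sections $x$ of $\cX$ and $y$ of $\cY$, the sheaves $\lambda(x) \coloneqq (x \times \id)^*\cP$ and $\lambda(y) \coloneqq (\id \times y)^*\cP$ are line bundles.
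\item We have $(\mu \times \id)^*\cP \simeq \pr_{13}^*\cP \otimes \pr_{23}^*\cP$ on $X^0 \times_B X \times_B Y$, and likewise with $X$ and $Y$ exchanged.
\item The functor $\Phi_\cP=Rq_*(Lp^*(-) \otimes^L \cP) \colon D^b(X) \to D^b(Y)$ is an equivalence.
\end{enumerate}
\end{definition}

Restricting (ii) to sections gives
\begin{gather}
\lambda(x+x') \equiv \lambda(x) \otimes \lambda(x'), \qquad \tau_y^*\lambda(x) \equiv \lambda(x), \label{eq:hom}\\
(\tau_x \times \tau_y)^*\cP \equiv \cP \otimes \lambda(y) \otimes \lambda(x). \label{eq:square}
\end{gather}
It also gives $\mu^*\lambda(x) \simeq \lambda(x) \boxtimes \lambda(x)$. By induction on $n \geq 1$, we get
\begin{equation}\label{eq:mult}
[n]^*\lambda(x) \equiv \lambda(nx) \quad\text{on } Y^0.
\end{equation}
For $f \colon Z \to B$, put $\cPic_{Z/B}=R^1f_*\Gm$. By \eqref{eq:hom}, the maps $x \mapsto \psi_i^*\lambda(x)$ are additive and agree on overlaps. Together with the symmetric construction, they define homomorphisms
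\[
\lambda_t \colon \cX \to \cPic_{Y_t/B}, \qquad \lambda_s \colon \cY \to \cPic_{X_s/B}.
\]
We use the same symbols for the induced maps on $H^1(B,-)$.

\subsection{The Leray sequence}
Let $F^1\Br(Z) \subset \Br(Z)$ consist of the classes that vanish \'etale locally on $B$. If $f_*\Gm=\Gm$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
\Br(B) \to F^1\Br(Z) \xrightarrow{\ \ell\ } H^1(B,\cPic_{Z/B}) \xrightarrow{\ d\ } H^3(B,\Gm),
\end{equation}
which is functorial for $B$-morphisms. The map $\ell$ has the following standard description, which also fixes its sign; see \cite[Ch.\ V.3]{giraud}. A class $\beta$ lies in $F^1\Br(Z)$ exactly when there are $\beta$-twisted line bundles $\cN_i$ on $Z|_{U_i}$ for some cover $\{U_i\}$. In that case $\ell(\beta)$ is the class of $\{\cN_i \otimes \cN_j^{-1}\}$.

The condition $f_*\Gm=\Gm$ holds for a twist $Y_t$ of a good abelian fibration, and also for $Y_t^0$. Indeed, it is local on $B$, so we may take $t=0$. The general fiber of $Y^0$ is a smooth connected projective fiber of $Y$. Hence a unit on $Y|_U$ or $Y^0|_U$ agrees with the pullback of its restriction to the zero section on a dense open set, and therefore everywhere.

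\section{The first Brauer class}\label{sec:first}

This section and the next prove the following precise form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be good abelian fibrations over $B$ with an Arinkin sheaf $\cP$. Let $s \in H^1(B,\cX)$ and $t,t' \in H^1(B,\cY)$ satisfy $ns=0$ and $t=nt'$ for some $n\geq 1$. Then there are classes $\alpha \in F^1\Br(X_s)$ and $\beta \in F^1\Br(Y_t)$ with $\ell(\alpha)=\lambda_s(t)$ and $\ell(\beta)=\lambda_t(s)$ such that
\[
D^b(X_s,\alpha^{-1}\gamma) \simeq D^b(Y_t,\beta\gamma) \quad\text{for every } \gamma \in \Br(B).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
The gerbes of \cite[Sec.\ 3]{hs} are glued from the line bundles $\lambda(t_{ij})$ and $\lambda(s_{ij})$, corrected by line bundles from the base. By \eqref{eq:leray}, their classes agree with $\alpha$ and $\beta$ modulo $\Br(B)$, which is also the ambiguity in their definition. The opposite sign convention for twisted sheaves inverts both classes. This does not affect the theorem, since derived duality identifies $D^b(Z,\alpha)^{\mathrm{op}}$ with $D^b(Z,\alpha^{-1})$ for smooth $Z$.
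\end{remark}

The assumptions on $s$ and $t$ enter only in the next lemma.

\begin{lemma}\label{lem:exist}
If $ns=0$ and $t=nt'$, then $\lambda_t(s)=\ell(\beta)$ for some $\beta \in F^1\Br(Y_t)$.
\end{lemma}

\begin{proof}
Choose cocycles with $t_{ij}=nt'_{ij}$. Since $[n] \circ \tau_{t'_{ij}}=\tau_{t_{ij}} \circ [n]$, multiplication by $n$ glues to a $B$-morphism $m \colon Y^0_{t'} \to Y_t$. By \eqref{eq:mult}, the homomorphism $m^* \circ \lambda_t \colon \cX \to \cPic_{Y^0_{t'}/B}$ sends $x$ to the restriction of $\lambda_{t'}(nx)$. As $ns=0$, it follows that $m^*\lambda_t(s)=0$. Functoriality of \eqref{eq:leray} gives
\[
d(\lambda_t(s))=d(m^*\lambda_t(s))=0,
\]
and exactness provides $\beta$.
\end{proof}

\section{The second Brauer class and the transform}\label{sec:second}

We need two formal consequences of the fact that $\Phi_\cP$ is an equivalence.

\begin{lemma}\label{lem:formal}
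Let $\cP$ be an Arinkin sheaf.
\begin{enumerate}
\item For every smooth affine morphism $B' \to B$, the pullback of $\cP$ induces an equivalence $D^b(X \times_B B') \simeq D^b(Y \times_B B')$.
\item For every \'etale morphism $V \to X$, we have $\End(\cP|_{V \times_B Y})=\cO(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $\Phi_\cP$, its right adjoint $Rp_*R\cHom(\cP,q^!(-))$, and the unit and counit all commute with flat base change. So over $B'$, the unit and counit are isomorphisms on objects pulled back from $X$ and $Y$. These objects include all powers of an ample line bundle, and such powers generate the derived category under shifts, cones and direct summands.

(ii) We may assume that $V$ is affine. By (i) for $B'=V \times B$, we have an $\cO(V)$-linear equivalence $D^b(V \times X) \simeq D^b(V \times Y)$. It sends the structure sheaf $\cO_\Gamma$ of the graph of $V \to X$ to $\cP|_{V \times_B Y}$, and $\End(\cO_\Gamma)=\cO(V)$.
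\end{proof}

\begin{proposition}\label{prop:dual}
Let $s \in H^1(B,\cX)$ and $t \in H^1(B,\cY)$ be arbitrary, and let $\beta \in F^1\Br(Y_t)$ satisfy $\ell(\beta)=\lambda_t(s)$. Then there is a class $\alpha \in F^1\Br(X_s)$ with $\ell(\alpha)=\lambda_s(t)$ such that
\[
D^b(X_s,\alpha^{-1}\gamma) \simeq D^b(Y_t,\beta\gamma) \quad\text{for every } \gamma \in \Br(B).
\]
\end{proposition}

\begin{proof}
Choose $\beta$-twisted line bundles $\cN_i$ on $Y_t|_{U_i}$. After refining the cover and tensoring them with untwisted line bundles, the hypothesis on $\beta$ reads $\cN_i \equiv \cN_j \otimes \lambda_t(s_{ij})$. Consider the $\beta$-twisted sheaves
\[
\cK_i \coloneqq (\varphi_i \times \psi_i)^*\cP \otimes \cN_i \quad\text{on } (X_s \times_B Y_t)|_{U_i}.
\]
By \eqref{eq:square}, over $U_i \times_B U_j$ we have
\begin{equation}\label{eq:K}
\cK_j \equiv (\varphi_i \times \psi_i)^*\cP \otimes \lambda_s(t_{ij}) \otimes \lambda_t(s_{ij}) \otimes \cN_j \equiv \cK_i \otimes \lambda_s(t_{ij}).
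\end{equation}
The last factor is a line bundle pulled back along $p$. Thus $\cK_i$ and $\cK_j$ are isomorphic locally on $X_s$.

For $V \to X_s$ \'etale, let $\cG(V)$ be the groupoid of those $\beta$-twisted sheaves on $V \times_B Y_t$ that are, \'etale locally on $V$, isomorphic to the pullback of some $\cK_i$. Since sheaves glue, $\cG$ is a stack. It has objects locally, and any two are locally isomorphic by \eqref{eq:K}. Their automorphisms are the units on $V$, by Lemma~\ref{lem:formal}(ii). So $\cG$ is a $\Gm$-gerbe on $X_s$. Let $\alpha$ be its class. The tautological sheaf, whose value at $F \in \cG(V)$ is $F$ itself, is an $\alpha \boxtimes \beta$-twisted sheaf $\cK$ on $X_s \times_B Y_t$.

Again by Lemma~\ref{lem:formal}(ii), the rule $F \mapsto p_*\cHom(\cK_i,F)$ defines an $\alpha$-twisted line bundle $\cM_i$ on $X_s|_{U_i}$, and evaluation gives
\begin{equation}\label{eq:local}
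\cK|_{U_i} \simeq \cK_i \otimes \cM_i=(\varphi_i \times \psi_i)^*\cP \otimes \cM_i \otimes \cN_i.
\end{equation}
From \eqref{eq:K} we get $\cM_i \equiv \cM_j \otimes \lambda_s(t_{ij})$. Hence $\alpha \in F^1\Br(X_s)$ and $\ell(\alpha)=\lambda_s(t)$.

Finally, the two pullbacks to $X_s \times_B Y_t$ of a gerbe representing $\gamma$ coincide. So $\cK$ defines functors
\[
\Phi_{\cK,U} \colon D^b(X_s|_U,\alpha^{-1}\gamma) \to D^b(Y_t|_U,\beta\gamma)
\]
for all \'etale $U \to B$. With their usual enhancements, both sides are \'etale sheaves of categories in $U$, see e.g.\ \cite{toen}. By flat base change, $\Phi_\cK$ is a morphism of such sheaves. Suppose that $U$ is affine, lies over some $U_i$, and trivializes $\gamma$. Then \eqref{eq:local} shows that $\Phi_{\cK,U}$ is the equivalence of Lemma~\ref{lem:formal}(i), up to the charts and tensor products with twisted line bundles. Thus $\Phi_\cK$ is an equivalence locally on $B$, and therefore globally.
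\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:dual} to the class $\beta$ of Lemma~\ref{lem:exist}.
\end{proof}

\section{Twisted compactified Jacobians and Hilbert schemes}\label{sec:jac}

Let $(S,L)$ be a polarized K3 surface of genus $g$ with only integral curves in $B \coloneqq |L| \simeq \mathbb P^g$, and let $\cC \to B$ be the universal curve. The relative compactified Jacobians $\overline{\Pic}{}^k \to B$ are projective hyperk\"ahler manifolds of K3$^{[g]}$-type. Their fibers are integral of dimension $g$ by \cite{aik}, and their smooth locus over $B$ consists of the line bundles \cite[Thm.\ A]{mrv}. Thus $\Jb \coloneqq \overline{\Pic}{}^0$ is a good abelian fibration. We write $\cJ$ for its sheaf of sections.

\begin{theorem}[{Arinkin \cite{arinkin}, see also \cite{adm}}]\label{thm:arinkin}
There is an Arinkin sheaf $\cP$ on $\Jb \times_B \Jb$. On the locus of pairs $(F,G)$ of which at least one is a line bundle, it is the line bundle
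\[
\langle F,G\rangle \coloneqq \det R\Gamma(F \otimes G) \otimes \det R\Gamma(F)^{-1} \otimes \det R\Gamma(G)^{-1} \otimes \det R\Gamma(\cO).
\]
\end{theorem}

Let $D$ and $E$ be relative effective Cartier divisors along which $F$ is invertible. Additivity of $\det R\Gamma$ in the restriction sequences of $D$ and $E$ gives, in families, the usual formula
\begin{equation}\label{eq:norm}
\langle F,\cO(D-E)\rangle \simeq \Nm_D(F) \otimes \Nm_E(F)^{-1}.
\end{equation}

Twists of $\Jb$ arise as follows, cf.\ \cite{hm}. Let $a \in \Br(S)$ and $v=(0,L,e) \in \widetilde H(S,a,\bbZ)$. The moduli space $M(S,a,v)$ of stable $a$-twisted sheaves is a projective hyperk\"ahler manifold of K3$^{[g]}$-type \cite{yoshioka}. It parametrizes torsion-free twisted sheaves of rank one and fixed degree on the curves in $|L|$. A complex curve has trivial Brauer group, and twisted line bundles on it are unobstructed. So, for some cover $\{U_i\}$, there are $a$-twisted line bundles $\cQ_i$ of this degree on $\cC|_{U_i}$. The charts $F \mapsto F \otimes \cQ_i^{-1}$ show that
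\begin{equation}\label{eq:twist}
M(S,a,v) \simeq \Jb_s, \quad\text{where } s_{ij}=\cQ_i \otimes \cQ_j^{-1}.
\end{equation}
A special Brauer class $\alpha \in \SBr(S,L)$ determines a class $a \in \Br(S)$ together with a notion of degree zero that is compatible with tensor products. The corresponding moduli space is $\overline{\Pic}{}^0_\alpha$. Hence $\overline{\Pic}{}^0_\alpha \simeq \Jb_{s(\alpha)}$ for a homomorphism $\alpha \mapsto s(\alpha)$ from $\SBr(S,L)$ to $H^1(B,\cJ)$.

Both outer terms of \eqref{eq:leray} vanish for $B=\mathbb P^g$. Indeed, $\Br(\mathbb P^g)=0$. The group $H^3(\mathbb P^g,\Gm)$ is torsion \cite[Prop.\ 1.4]{brauer}, and its $k$-torsion is a quotient of $H^3(\mathbb P^g,\mu_k)=0$. So $\ell$ is bijective, and for every $s$ we obtain a homomorphism
\[
o_s \coloneqq \ell^{-1} \circ \lambda_s \colon H^1(B,\cJ) \to \Br(\Jb_s).
\]

\begin{theorem}\label{thm:jac}
For all $s,t \in H^1(B,\cJ)$, we have
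\[
D^b(\Jb_s,o_s(t)^{-1}) \simeq D^b(\Jb_t,o_t(s)).
\]
In particular, Theorem~\ref{thm:B} holds with $o_\alpha(\beta) \coloneqq o_{s(\alpha)}(s(\beta))$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:dual} to the class $o_t(s)$. The resulting class on $\Jb_s$ is $o_s(t)$, because $\ell$ is injective.
\end{proof}

By Remark~\ref{rem:compare}, these are the homomorphisms $o_\alpha$ of \cite{hs}. To pass to Hilbert schemes, we use the D-equivalence theorem of Maulik, Shen, Yin and Zhang.

\begin{theorem}[{\cite[Thm.\ 0.3]{msyz}}]\label{thm:msyz}
Let $Z \dashrightarrow Z'$ be a birational map of projective hyperk\"ahler manifolds of K3$^{[n]}$-type, and let $\beta \in \Br(Z)$ correspond to $\beta' \in \Br(Z')$. Then $D^b(Z,\beta) \simeq D^b(Z',\beta')$.
\end{theorem}

For $a \in \Br(S)$, the class $a^{[g]} \in \Br(S^{[g]})$ is obtained by descending $a^{\boxtimes g}$ to the symmetric product and pulling back, cf.\ \cite[Sec.\ 1.2]{bh}. Equivalently, it is the norm of $a$ from the universal subscheme. The two constructions are the same over the locus of reduced subschemes, and a Brauer class on a smooth variety is determined on any dense open set. Here the norm of a gerbe along a finite flat morphism $\nu$ is induced by $\Nm \colon \nu_*\Gm \to \Gm$, using that $\nu_*$ is exact. In particular, the norm of an $a$-twisted line bundle is an $\Nm(a)$-twisted line bundle.

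\begin{corollary}\label{cor:hilb}
For $a \in \Br(S)$ and $v=(0,L,e)$, there is a Brauer class $\theta$ on $M(S,a,v)$ with
\[
D^b(M(S,a,v),\theta^g) \simeq D^b(S^{[g]},a^{[g]}).
\]
\end{corollary}

\begin{proof}
Write $M(S,a,v)=\Jb_s$ as in \eqref{eq:twist}. After refining the cover, choose sections $c_i$ of the smooth locus of $\cC|_{U_i} \to U_i$, and let $u \in H^1(B,\cJ)$ be the class of $\{\cO(c_i-c_j)\}$. The charts $F \mapsto F(-gc_i)$ identify $\overline{\Pic}{}^g$ with $\Jb_{gu}$. For $\theta \coloneqq o_s(u)^{-1}$, Theorem~\ref{thm:jac} gives
\[
D^b(M(S,a,v),\theta^g) \simeq D^b(\overline{\Pic}{}^g,o_{gu}(s)).
\]
By Theorem~\ref{thm:msyz}, it remains to find a birational map $\overline{\Pic}{}^g \dashrightarrow S^{[g]}$ under which $o_{gu}(s)$ corresponds to $a^{[g]}$.

Let $W \subset \overline{\Pic}{}^g$ be the open set of line bundles with $h^1=0$, that is, with $h^0=1$. It is dense in the fiber over every curve $C \in |L|$, since $g$ general points impose independent conditions on $H^0(\omega_C)$. If $C$ is smooth, its complement in the fiber consists of the bundles $\omega_C(-E)$ with $E$ effective of degree $g-2$. Hence the complement of $W$ in $\overline{\Pic}{}^g$ has codimension at least two.

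The zero schemes of the unique sections form a relative Cartier divisor $D \subset \cC \times_B W$, finite and flat of degree $g$ over $W$. It defines a morphism $h \colon W \to S^{[g]}$. For a point $w \in W$ over $C$, the sequence
\[
0 \to \cO_S \to L \otimes I_{D_w} \to \omega_C(-D_w) \to 0
\]
and the vanishing of $H^0(\omega_C(-D_w))$ show that $C$ is the only curve in $|L|$ containing $D_w$. So $h$ is injective. As both sides have dimension $2g$, it is birational.

Let $\beta \in \Br(\overline{\Pic}{}^g)$ correspond to $a^{[g]}$, so that $\beta|_W=\Nm_D(a)$. Then $\Nm_D(\cQ_i)$ is a $\beta$-twisted line bundle on $W|_{U_i}$. On a smooth variety, twisted line bundles and their isomorphisms extend uniquely across closed subsets of codimension at least two. Let $\cN_i$ be the extension to $\overline{\Pic}{}^g|_{U_i}$. By \eqref{eq:norm}, we have
\[
\cN_i \otimes \cN_j^{-1} \simeq \Nm_D(s_{ij}) \equiv \langle s_{ij},\cO(D-gc_i)\rangle \equiv \lambda_{gu}(s_{ij})
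\]
over $W$. The outer terms then agree over all of $\overline{\Pic}{}^g$. Thus $\beta \in F^1\Br(\overline{\Pic}{}^g)$ and $\ell(\beta)=\lambda_{gu}(s)$, which says that $\beta=o_{gu}(s)$.
\end{proof}

\begin{remark}
Formula \eqref{eq:norm} also recovers the interpretation of $\theta$ given in \cite[Sec.\ 6]{hs}. Let $\cE$ be the universal sheaf on $M(S,a,v) \times_B \cC$. It is $\vartheta \boxtimes a$-twisted, where $\vartheta$ is the obstruction to the moduli space being fine. The restrictions $\cM_i$ of $\cE \otimes \cQ_i^{-1}$ to the sections $c_i$ are $\vartheta$-twisted line bundles, and \eqref{eq:norm} gives $\cM_i \otimes \cM_j^{-1} \equiv \lambda_s(\cO(c_i-c_j))$. Hence $\vartheta=o_s(u)=\theta^{-1}$.
\end{remark}

\section{Moduli spaces on Kuznetsov components}\label{sec:ku}

From now on, $Y$ is a smooth cubic fourfold, and Mukai vectors are understood to be algebraic. We quote the following results.

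\begin{theorem}\label{thm:inputs}
Let $v \in \widetilde H(\cA_Y,\bbZ)$ be a primitive Mukai vector with $v^2=2n-2$, and let $\sigma \in \Stab^\dagger(\cA_Y)$ be $v$-generic.
\begin{enumerate}
\item \cite[Thm.\ 29.2]{blmnps} If $v^2>0$, then $M_\sigma(\cA_Y,v)$ is a projective hyperk\"ahler manifold of K3$^{[n]}$-type, and its second integral cohomology is Hodge isometric to $v^\perp$.
\item \cite[Thm.\ 29.2, Lem.\ 32.5 and its proof]{blmnps} If $v^2=0$, then $S=M_\sigma(\cA_Y,v)$ is a projective K3 surface. Its twisted universal family induces an equivalence $D^b(S,a) \simeq \cA_Y$ for some $a \in \Br(S)$, under which $\sigma$ lies in $\Stab^\dagger(S,a)$. The induced Hodge isometry of Mukai lattices sends the class $(0,0,1)$ of a point to $v$.
\end{enumerate}
Moreover, the following hold for every twisted projective K3 surface $(S,a)$.
\begin{enumerate}[start=3]
\item \cite[Thm.\ 1.1]{bm} Suppose that $\Pic(S)=\bbZ L$ with $L$ ample, and let $v=(0,L,e)$. For every $v$-generic $\sigma \in \Stab^\dagger(S,a)$, the moduli space of $\sigma$-stable objects of class $v$ is birational to the moduli space in the Gieseker chamber, which is $M(S,a,v)$.
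\item \cite[Prop.\ 1.2]{bh} An equivalence $D^b(S,a) \simeq \cA_Y$ induces equivalences $D^b(S^{[n]},a^{[n]}) \simeq \cA_Y^{[n]}$ for all $n$.
\end{enumerate}
\end{theorem}

A rational Lagrangian fibration enters Theorem~\ref{thm:C} only through its isotropic class, so it suffices to prove the following.

\begin{theorem}\label{thm:ku}
Let $M=M_\sigma(\cA_Y,v)$, where $v$ is primitive with $v^2=2n-2$ and $\sigma \in \Stab^\dagger(\cA_Y)$ is $v$-generic. Suppose that $M$ has Picard rank two, and that $H^2(M,\bbZ)$ contains an algebraic isotropic class $w$ of divisibility one. Then $D^b(M,\theta^n) \simeq \cA_Y^{[n]}$ for some $\theta \in \Br(M)$.
\end{theorem}

\begin{proof}
For $n=1$ this is Theorem~\ref{thm:inputs}(ii), so let $n \geq 2$. By part (i) of that theorem, we may regard $w$ as a primitive isotropic Mukai vector in $v^\perp$. Walls are locally finite, so we can move $\sigma$ within its chamber for $v$ until it is also $w$-generic. This does not change $M$. Part (ii), applied to $w$, now identifies $\cA_Y$ with a category $D^b(S,a)$ in such a way that $w=(0,0,1)$ and $\sigma \in \Stab^\dagger(S,a)$.

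Since $(v,w)=0$, we have $v=(0,L,e)$ with $L \in \Pic(S)$ and $L^2=2n-2$. The algebraic Mukai lattice has rank $\rho(S)+2=\rho(M)+1$, so $\rho(S)=1$. As $w$ has divisibility one in $v^\perp$, this lattice contains a vector of the form $(1,c,k)$. Its orthogonality to $v$ means that $e=c \cdot L$. Every integer dividing $L$ therefore divides $v$, so $L$ is primitive. The shift functor allows us to replace $v$ by $-v$, and we may thus assume that $L$ is the ample generator of $\Pic(S)$. All curves in $|L|$ are then integral of genus $n$.

By part (iii), $M$ is birational to $M(S,a,v)$. Transport the class $\theta$ of Corollary~\ref{cor:hilb} along this birational map. Then Theorem~\ref{thm:msyz}, Corollary~\ref{cor:hilb} and part (iv) give, in this order,
\[
D^b(M,\theta^n) \simeq D^b(M(S,a,v),\theta^n) \simeq D^b(S^{[n]},a^{[n]}) \simeq \cA_Y^{[n]}. \qedhere
\]
\end{proof}

\end{document}
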